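\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\bf Large $2$-groups of automorphisms fixing no point:
a short proof of the Giulietti--Korchm\'aros classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a curve of genus $\g\ge 2$ in characteristic $2$. Giulietti and
Korchm\'aros classified the $2$-groups $S$ of automorphisms of $\cX$ that fix
no point and satisfy $|S|\ge 8$ and $|S|>2(\g-1)$. We give a short proof of
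their theorem. The Hurwitz formula shows that $S$ is generated by an involution
and an elementary abelian point stabilizer, and the classification then comes
down to the fact that two involutions generate a dihedral group. We also give a
short proof of their result that a dihedral group of order $4(\g-1)$ occurs for
every $\g=2^h+1\ge 9$.
\end{abstract}

\section{Introduction}

Throughout, curves are projective, non-singular and irreducible over an
algebraically closed field $\K$ of characteristic $2$. We write $\cX$ for a
curve of genus $\g\ge 2$ and $2$-rank $\gamma$, and $S$ for a $2$-subgroup of
its group $\aut(\cX)$ of $\K$-automorphisms.

When $S$ fixes a point, its order can be quadratic in $\g$; see Stichtenoth
\cite{St73} and Lehr and Matignon \cite{LM}. When $\gamma>0$, Nakajima \cite{Na}
proved the linear bound $|S|\le 4(\g-1)$. Giulietti and Korchm\'aros \cite{GK}
showed that this bound is attained in infinitely many genera, and they studied
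the groups close to it under the following conditions:
\begin{itemize}
\item[(I)] $|S|\ge 8$ and $|S|>2(\g-1)$;
\item[(II)] no point of $\cX$ is fixed by the whole of $S$.
\end{itemize}
They call a central involution $u$ of $S$ \emph{inductive} if $\cX/\gen{u}$ has
genus at least $2$ and its automorphism group $S/\gen{u}$ again satisfies (I)
and (II). Their classification consists of the next two theorems.

\begin{theorem}[Giulietti--Korchm\'aros]\label{thmA}
Suppose that $S$ satisfies {\rm(I)} and {\rm(II)}, and that none of its central
involutions is inductive. Then $\gamma=\g$, and {\rm(1)} or {\rm(2)} holds.
\begin{itemize}
\item[\rm(1)] $S$ is dihedral of order $4(\g-1)$, and $\cX$ is bielliptic.
\item[\rm(2)] $|S|=2\g+2$ and $S=A\rtimes\gen{w}$, with $A$ elementary abelian
and $w$ an involution. If moreover $S$ is abelian, then $S$ is elementary
abelian and $\cX$ is hyperelliptic.
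\end{itemize}
\end{theorem}

\begin{theorem}[Giulietti--Korchm\'aros]\label{thmB}
Suppose that $S$ satisfies {\rm(I)} and {\rm(II)}. Then $\gamma=\g$, and
{\rm(i)}, {\rm(ii)} or {\rm(iii)} holds.
\begin{itemize}
\item[\rm(i)] $\cX$ is bielliptic, $|S|=4(\g-1)$, and either
\begin{itemize}
\item[\rm(ia)] $S$ is dihedral and its central involution is not inductive; or
\item[\rm(ib)] $S=(E\times\gen{u})\rtimes\gen{w}$, with $E$ cyclic of order
$\g-1$, $u$ a central involution, $w$ an involution, and $S/\gen{u}$ dihedral.
The inductive central involutions of $S$ are exactly the two involutions of
$E\times\gen{u}$ other than $u$.
\end{itemize}
\item[\rm(ii)] $S$ and $\cX$ are as in {\rm(2)} of Theorem \ref{thmA}.
\item[\rm(iii)] All central involutions of $S$ are inductive.
\end{itemize}
\end{theorem}

The words ``other than $u$'' in (ib) make explicit what is proved in \cite{GK};
compare \cite[Remark 1.3]{Ta}.

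The only earlier proof that we know is the original one; the recent work
\cite{Ta} on case (ib) takes the classification as its starting point. The proof
in \cite{GK} shows that $S$ has two short orbits, and then recovers $S$ from the
fixed points and centralizers of its involutions. It applies the
Deuring--Shafarevich formula to a series of subgroups. It also uses a fixed point
theorem for curves of $2$-rank zero, Suzuki's characterization of dihedral and
semidihedral groups, and the list of $2$-groups with a cyclic subgroup of index
$2$. Semidihedral groups have to be excluded twice, once for $S$ and once for a
factor group.

We keep the first step, the two short orbits, but then use the fact that
\emph{two point stabilizers, one from each orbit, generate $S$}. One of them has
order $2$ and the other is elementary abelian. Outside cases (ii) and (iii), it
follows that $S$ is generated by three involutions, one of them central. Thus $S$
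is a dihedral group, or the direct product of one with a group of order $2$. None
of the three auxiliary theorems is needed, and the Deuring--Shafarevich formula
enters the proof only once, to give $\gamma=\g$. The proof occupies Sections
\ref{prelim}--\ref{mainproof}.

The ingredients are not new. It is classical that the inertia groups generate the
group of a Galois cover of the line; see \cite{HOPS}. For curves attaining
Nakajima's bound in odd characteristic, generation by two stabilizers appears in
\cite[Section 3]{GKp}, as a consequence of the structure theory developed there.
Our Hurwitz estimate is of a standard kind, and Timpanella \cite[Lemma 2.6]{Ti}
combines it with generation by stabilizers for cyclic groups of order greater
than $2\g-2$. Our contribution is to show that these tools, together with the
evenness of different exponents, suffice for all of Theorem \ref{thmB}.

Section \ref{existence}, which the proof of the classification does not use,
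reproves the existence result of \cite{GK} for case (ia). Section \ref{examples}
gives examples for the other cases.

\section{Bielliptic curves with a dihedral group attaining Nakajima's bound}
\label{existence}

For $n\ge 8$, curves with the properties listed in Theorem \ref{thmC} were found
in \cite{GK} by a long computation with Witt's equations for cyclic extensions.
We do not use those equations. Following Tafazolian \cite[Sections 3 and 6]{Ta},
we build a curve of type (ib) and pass to a quotient. He defines the cover by
prescribing residues and then lifts the automorphisms. We define it by an
invariant function, a trace like the one used in \cite{GK}, so that the lifting
is immediate.

Besides the formulas \eqref{hurwitz} and \eqref{ds} recalled in the next section,
we need the following fact \cite[Proposition 3.7.8]{St}. A cover $z^2+z=F$ is
unramified wherever $F$ is regular. If $F+\xi^2+\xi$ has a simple pole at $P$ for
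some function $\xi$ on the base curve, then the cover has degree $2$ and is
ramified over $P$ with different exponent $2$.

\begin{theorem}\label{thmC}
For each $n=2^h\ge 2$ there is a bielliptic curve $\cX$ with $\g=\gamma=n+1$ and a
dihedral subgroup $S$ of $\aut(\cX)$ of order $4(\g-1)$ that fixes no point. The
central involution of $S$ has fixed points and is not inductive.
\end{theorem}

\begin{proof}
Let $\cY$ be the elliptic curve $y^2+xy=x^3+\mu$, where $\mu\ne 0$, with origin
$O$ at infinity. The point $(0,\sqrt\mu)$ has order $2$, so $\cY$ has $2$-rank
$1$. Since doubling is surjective, $\cY$ has a point $T$ of order $2n$. The
translation $\tau$ by $T$ and the map $P\mapsto -P$ generate a dihedral group $D$
of order $4n$. As $x(-P)=x(P)$, the function
\[
f(P)=\sum_{j=0}^{2n-1}x(P+jT)
\]
is $D$-invariant. It is regular outside $\gen{T}$, and $f+x$ is regular at $O$.

Choose $\lambda\in\K\setminus\{0,1\}$ and let $\cW\to\cY$ be the cover
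$z^2+z=\lambda^2f$. The function $\eta=y/x$ has a simple pole at $O$, and
$\eta^2+\eta=x+\mu/x^2$. Hence
\[
\lambda^2f+(\lambda\eta)^2+\lambda\eta
=(\lambda^2+\lambda)\eta+\lambda^2(f+x+\mu/x^2)
\]
has a simple pole at $O$. Since $f$ is $\tau$-invariant, $\cW\to\cY$ is a double
cover ramified exactly over the $2n$ points of $\gen{T}$, always with different
exponent $2$. By \eqref{hurwitz} and \eqref{ds}, $\cW$ has genus and $2$-rank
$2n+1$.

Let $D$ act on $\cW$ by fixing $z$, and let $\iota$ be the covering involution
$z\mapsto z+1$. Then $D\times\gen{\iota}\le\aut(\cW)$. Its central involution
$\sigma=\tau^n\iota$ has no fixed point, because it induces a non-trivial
translation of $\cY$. So $\cX=\cW/\gen{\sigma}$ has genus and $2$-rank $n+1$, and
$S=(D\times\gen{\iota})/\gen{\sigma}\cong D$ acts faithfully on it.

The central involution $u$ of $S$ is the image of $\tau^n$, and
$\cX/\gen{u}=\cY/\gen{\tau^n}$ is elliptic. Thus $\cX$ is bielliptic and $u$ is
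not inductive, and $u$ has fixed points because $\g>1$. Finally, $\tau$ induces a
translation of order $n\ge 2$ on $\cX/\gen{u}$, so $S$ fixes no point of $\cX$.
\end{proof}

\section{Preliminaries on ramification}\label{prelim}

Write $\g(\cY)$ and $\gamma(\cY)$ for the genus and the $2$-rank of a curve $\cY$,
and let $G$ be a finite $2$-subgroup of $\aut(\cY)$. An orbit of $G$ is
\emph{short} if it has fewer than $|G|$ points. For $P\in\cY$ with local parameter
$t$, the ramification group $G_P^{(i)}$ consists of the elements $s$ of the
stabilizer $G_P$ with $\ord_P(s(t)-t)\ge i+1$.

We use the following textbook facts; see \cite[Chapter 11]{HKT} and
\cite[Chapters III and IV]{Se}. We have $G_P=G_P^{(0)}=G_P^{(1)}$, and
$G_P^{(1)}/G_P^{(2)}$ is elementary abelian. If $\bar t$ is a local parameter at
the image of $P$ in $\cY/G$, then the different exponent at $P$ is
\begin{equation}\label{different}
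d_P=\ord_P(d\bar t/dt)=\sum_{i\ge 0}\bigl(|G_P^{(i)}|-1\bigr).
\end{equation}
The Hurwitz and Deuring--Shafarevich formulas are
\begin{align}
2\g(\cY)-2&=|G|\,(2\g(\cY/G)-2)+\sum_{P\in\cY}d_P,\label{hurwitz}\\
\gamma(\cY)-1&=|G|\,(\gamma(\cY/G)-1)+\sum_{\Omega}(|G|-|\Omega|),\label{ds}
\end{align}
where $\Omega$ runs over the short orbits.

\begin{lemma}\label{parity}
We have $d_P\ge 2|G_P|-2$. If $d_P<2|G_P|$, then $d_P=2|G_P|-2$, the group
$G_P^{(2)}$ is trivial, and $G_P$ is elementary abelian.
\end{lemma}

\begin{proof}
The terms $i=0,1$ in \eqref{different} add up to $2|G_P|-2$. In characteristic
$2$, the derivative of a power series in $t$ involves only even powers of $t$, so
$d_P$ is even. Hence $d_P<2|G_P|$ forces the terms with $i\ge 2$ to vanish.
\end{proof}

\begin{lemma}\label{generation}
Suppose that $\cY/G$ is rational, and choose one point in each short orbit. Then
the stabilizers of the chosen points generate $G$.
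\end{lemma}

\begin{proof}
Otherwise they lie in a maximal subgroup $M$ of the $2$-group $G$, which is normal
of index $2$. Being normal, $M$ contains the stabilizer of every point. So the
double cover $\cY/M\to\cY/G$ is unramified, and \eqref{hurwitz} gives
$2\g(\cY/M)-2=-4$, which is impossible.
\end{proof}

\section{Short orbits and central involutions}\label{central}

In this section and the next, $S$ satisfies (I) and (II).

\begin{proposition}\label{structure}
The group $S$ has exactly two short orbits, and all its second ramification groups
are trivial. Let $P_1,P_2$ represent these orbits, with $|S_{P_1}|\le|S_{P_2}|$.
Then $S_{P_1}=\gen{w}$ has order $2$, and $A=S_{P_2}$ is elementary abelian of
order at least $4$. With $\ell=[S:A]$, we have
\begin{equation}\label{genus}
S=\gen{A,w},\qquad \gamma-1=\g-1=\tfrac12|S|-\ell .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_1,\dots,P_k$ represent the short orbits. Put $e_i=|S_{P_i}|$ and
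$\delta_i=d_{P_i}/e_i$, numbered so that $e_1\le\dots\le e_k$. By Lemma
\ref{parity}, $\delta_i\ge 2-2/e_i\ge 1$. Dividing \eqref{hurwitz} by $|S|$ and
using (I), we get
\[
0<\frac{2\g-2}{|S|}=2\g(\cX/S)-2+\delta_1+\dots+\delta_k<1 .
\]
This number is not an integer, so $k\ge 1$. The upper bound then shows that
$\cX/S$ is rational and $k\le 2$. By Lemma \ref{generation}, the groups $S_{P_i}$
generate $S$, so (II) excludes $k=1$. Therefore $k=2$ and
\[
2<\delta_1+\delta_2<3 .
\]
Each $\delta_i$ is at least $1$, hence each is less than $2$. By Lemma
\ref{parity}, the second ramification groups are trivial, the stabilizers are
elementary abelian, and $\delta_i=2-2/e_i$. The last display now reads
$\frac12<1/e_1+1/e_2<1$, whence $e_1=2$ and $e_2\ge 4$. The short orbits thus have
lengths $\frac12|S|$ and $\ell$. Substituting in \eqref{hurwitz} and \eqref{ds}
gives the values of $\g$ and $\gamma$.
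\end{proof}

We fix $w$, $A$ and $\ell$ from now on. By (II) and \eqref{genus}, $\ell\ge 2$ and
$w\notin A$. Let $s\in S$ be an involution with $N(s)$ fixed points. Since the
second ramification groups are trivial, each of these points has different
exponent $2$ in $\cX\to\cX/\gen{s}$. So \eqref{hurwitz} becomes
\begin{equation}\label{involution}
\g-1=2\bigl(\g(\cX/\gen{s})-1\bigr)+N(s).
\end{equation}

\begin{lemma}\label{criterion}
Let $\ell\ge 4$. A central involution $u$ of $S$ fails to be inductive if and only
if $|A|=4$ and $u\in A$. In that case $\cX/\gen{u}$ is elliptic.
\end{lemma}

\begin{proof}
Let $\bar\g$ be the genus of $\cX/\gen{u}$. The group $S/\gen{u}$ has order
$\frac12\ell|A|\ge 8$, and $\frac12|S|>\g-1\ge 2(\bar\g-1)$ by (I) and
\eqref{involution}. It fixes no point of $\cX/\gen{u}$, because every $S$-orbit on
$\cX$ has at least $\ell>2$ points. So $u$ is inductive exactly when $\bar\g\ge 2$.

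We have $u\ne w$, since otherwise $S=A\times\gen{u}$ and $\ell=2$. Being central,
$u$ fixes either all or none of the points of an $S$-orbit. Hence $N(u)=\ell$ if
$u\in A$, and $N(u)=0$ otherwise. By \eqref{genus} and \eqref{involution},
\[
2(\bar\g-1)=\bigl(\tfrac12|A|-1\bigr)\ell-N(u).
\]
The right-hand side is zero if $|A|=4$ and $u\in A$, and positive otherwise.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The equality $\gamma=\g$ is part of \eqref{genus}.

Suppose first that $\ell=2$. Then $S=A\rtimes\gen{w}$, and $|S|=2\g+2$ by
\eqref{genus}. If $S$ is abelian, then $S=A\times\gen{w}$ is elementary abelian and
$w$ fixes all $\g+1$ points in the orbit of $P_1$. By \eqref{involution},
$\cX/\gen{w}$ is then rational, so $\cX$ is hyperelliptic. Thus (ii) holds.

Now suppose that $\ell\ge 4$ and that (iii) fails, and let $u$ be a central
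involution that is not inductive. By Lemma \ref{criterion}, $\cX$ is bielliptic and
$A=\gen{u}\times\gen{v}$ for some involution $v$. By \eqref{genus},
\[
|S|=4\ell=4(\g-1),\qquad S=H\gen{u},\quad\text{where } H=\gen{v,w}.
\]
The group $H$ is generated by two involutions, and $|H|\ge\frac12|S|\ge 8$. So
$H=E\rtimes\gen{w}$ is a non-abelian dihedral group with $E=\gen{vw}$, and its
center is generated by the involution $c$ of $E$.

If $u\in H$, then $S=H$ and $u=c$ is its only central involution. This is (ia).

If $u\notin H$, then $S=H\times\gen{u}=(E\times\gen{u})\rtimes\gen{w}$. Here
$|E|=\frac14|S|=\g-1$, and $S/\gen{u}\cong H$ is dihedral. The central involutions
of $S$ are $u$, $c$ and $cu$, the three involutions of $E\times\gen{u}$. As $v$ is
not central, $u$ is the only one of them in $A$. So $c$ and $cu$ are inductive by
Lemma \ref{criterion}. This is (ib).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
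A non-trivial $2$-group has a central involution, so the hypothesis excludes (iii)
as well as (ib). Cases (ia) and (ii) give (1) and (2).
\end{proof}

\section{Examples for the remaining cases}\label{examples}

\subsection{Case (ib)}
The curve $\cW$ of Section \ref{existence} has genus $2n+1\ge 5$. Its group
$D\times\gen{\iota}$ has order $8n$ and satisfies (I) and (II). This group is not
dihedral, its order is not $2\g(\cW)+2$, and $\iota$ is not inductive. So it falls
under (ib). All curves of this type are determined in \cite{Ta}.

\subsection{Cases (ii) and (iii)}
These examples are adapted from \cite[Section 6]{GK}. For powers $q,r\ge 2$ of $2$,
let $\cX$ be the non-singular model of
\[
(x^q+x)(y^r+y)=1 .
\]
Its genus is $(q-1)(r-1)$, by \cite[Proposition 3.7.10]{St} applied to
$y^r+y=1/(x^q+x)$. The maps $(x,y)\mapsto(x+\alpha,y+\beta)$ with
$\alpha\in\mathbb F_q$ and $\beta\in\mathbb F_r$ form an elementary abelian group
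$V$ of order $qr$. A point fixed by $V$ would be a pole of both $x$ and $y$, which
the equation forbids.

For $r=2$ and $q\ge 4$, the curve is hyperelliptic and $|V|=2\g+2$, so $S=V$ falls
under (ii).

For $r=q\ge 8$, let $S$ be generated by $V$ and $(x,y)\mapsto(y,x)$. Then
$|S|=2q^2$ and $\g-1=q^2-2q$, so (I) and (II) hold. By \eqref{genus}, $\ell=2q$ and
$|A|=q>4$. Lemma \ref{criterion} shows that $S$ falls under (iii).

\end{document}
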